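\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Ent}{\mathsf{H}}

\title{\textbf{Communication-Optimal Graph Clustering: A Simpler Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Sun, Woodruff and Zhang showed that clustering an $n$-vertex graph whose edges are spread over $s$ sites costs $\tilde\Theta(n+s)$ bits with a broadcast channel and $\tilde\Theta(ns)$ bits without one. We give a simpler, self-contained proof. The heart of the theorem is the construction of a spectral sparsifier on a blackboard, for which earlier proofs use either a chain of regularized sparsifiers or a matrix martingale inequality. We need neither. After a harmless modification, the graph written on the blackboard is a conditional expectation of the ordinary independent Spielman--Srivastava sample, so its accuracy follows from Jensen's inequality. Its size follows from counting spanning forests. We also prove the $\Omega(ns)$ lower bound directly, without invoking the complexity of set disjointness.
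\end{abstract}

\section{Introduction}

Spectral clustering partitions a graph by running $k$-means on the bottom eigenvectors of its normalized Laplacian. When the edges are stored at $s$ different sites, the cost of this task depends on how the sites can talk. In the \emph{message passing model} each site has a private channel to a coordinator. In the \emph{blackboard model} every message is seen by everyone.

The main theorem of Chen, Sun, Woodruff and Zhang~\cite{CSWZ} determines the cost in both models. On a blackboard, $\tilde O(n+s)$ bits suffice to build a spectral sparsifier, and hence to cluster as accurately as in the centralized setting~\cite[Theorem~3.7]{CSWZ}. With message passing, $\tilde O(ns)$ bits suffice, and $\Omega(ns)$ bits are needed even to recover a constant fraction of a cluster~\cite[Theorems~3.2 and~3.5]{CSWZ}. Here $\tilde O$ hides polylogarithmic factors.

The difficulty in the blackboard bound is a circularity. A sparsifier is obtained by sampling edges according to their effective resistances, but no site knows these resistances until a sparsifier is available.

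\subsection{Our contributions}

We reprove all of the statements above. (The results of~\cite{CSWZ} on geometric clustering are separate, and we do not treat them.)

Our main simplification concerns the blackboard bound (Theorem~\ref{thm:bb}). The protocol is the natural one: the sites speak once each, and sample each edge according to its resistance in the graph written so far. The new part is the analysis. Suppose that each adaptively chosen probability is at least the ideal one. Discarding some of the sampled edges at random then produces exactly the ideal \emph{independent} sample, and the adaptive sample is its conditional expectation. The error of a sparsifier is a convex function of its weights, so the adaptive sample inherits the guarantee of the independent one. This argument uses no martingale, stopping time, variance estimate or regularization. The bound on the size needs no further probability, because nearly every written edge multiplies the weighted number of spanning forests by a fixed factor.

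For the lower bound (Theorem~\ref{thm:lb}) we argue directly that the coordinator does not notice one extra edge. The proof uses Pinsker's inequality and the product structure of transcripts, and no earlier communication lower bound.

Besides textbook facts, we use two known centralized results, versions of which are also black boxes in~\cite{CSWZ}: independent sampling gives a sparsifier (Lemma~\ref{lem:ss}), and spectral clustering works on well-clustered graphs (Lemma~\ref{lem:sc}). Short proofs of both are in the appendix, so that no work is hidden in a citation.

\subsection{Related work}

The proof in~\cite{CSWZ} breaks the circularity with a chain of $O(\log n)$ regularized Laplacians, in the manner of Li, Miller and Peng~\cite{LMP}, and sparsifies each one in turn. The simplest proof we know of is due to Zhu et al.~\cite{ZZLHB}, who run the online row sampling algorithm of Cohen, Musco and Pachocki~\cite{CMP} on the blackboard. Our protocol is theirs, with the ridge term removed and the probabilities rounded. The analysis in~\cite{CMP} builds a stopped matrix martingale, bounds its quadratic variation, and applies the matrix Freedman inequality. It then controls the size with a second martingale based on the determinant, which is the origin of our forest count. Goranci et al.~\cite{GKPZZ} recently extended the Freedman approach to adversarially adaptive streams, a stronger setting that we do not address.

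Kelner and Levin~\cite{KL} sought to identify an adaptive sample with an independent one in distribution; see~\cite{CMP} for the gap in that argument. Closest to our coupling is the work of Kyng, Pachocki, Peng and Sachdeva~\cite{KPPS}. They draw one random threshold per edge and compare the algorithm with a process whose probabilities are never too small. They use this to bound a quadratic variation, and again finish with Freedman's inequality. Comparing two sampling schemes through a conditional expectation goes back at least to Hoeffding~\cite{Hoe}, but we have not seen it used for online sparsification.

The lower bound in~\cite{CSWZ} is a reduction from multiparty set disjointness, whose complexity is the main theorem of Braverman et al.~\cite{BEOPV}; Chattopadhyay and Mukhopadhyay~\cite{CM} simplified its proof. For connectivity, the symmetrization arguments of~\cite{PVZ,WZ} start from two-party disjointness and lose logarithmic factors. We borrow the site-by-site accounting of these papers, the one-vertex-per-site layout of~\cite{CSWZ}, and the conditioning and cut-and-paste method of Bar-Yossef et al.~\cite{BJKS}.

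\section{Preliminaries}

Let $G=(V,E,w)$ be an undirected graph on the known vertex set $V=[n]$. The weights are positive integers whose sum is at most a known number $W$. The setting of~\cite{CSWZ} is $W=\mathrm{poly}(n)$, and real weights between $1/\mathrm{poly}(n)$ and $\mathrm{poly}(n)$ reduce to it by scaling and rounding. (Some lower bound on the weights is implicit in~\cite{CSWZ}: otherwise even one weight cannot be approximated with boundedly many bits.) We write $d_v$ for the weighted degree, $\mu(S)=\sum_{v\in S}d_v$ for the volume, and $\phi(S)=w(S,V\setminus S)/\mu(S)$ for the conductance.

\subsection{Graph Laplacian}

For $e=\{u,v\}$ let $b_e=\mathbf 1_u-\mathbf 1_v$. The Laplacian is $L_G=\sum_e w_eb_eb_e^\top$. The normalized Laplacian is $\calL_G=D^{-1/2}L_GD^{-1/2}$, where $D$ is the diagonal matrix of degrees, and its eigenvalues are $\lambda_1\le\dots\le\lambda_n$. The effective resistance between the endpoints of $e$ in a graph $H$ is
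\[
R_H(e)=\sup_x \frac{(b_e^\top x)^2}{x^\top L_Hx}.
\]
It equals $b_e^\top L_H^+b_e$ if the endpoints are connected in $H$, and $\infty$ otherwise. Clearly $L_H\preceq 2L_G$ implies $R_H(e)\ge R_G(e)/2$.

Let $T(H)$ be the sum, over the maximal spanning forests of $H$, of the product of their edge weights. Adding to $H$ an edge $e$ of weight $a$ multiplies $T(H)$ by $a$ if $e$ joins two components. Otherwise it multiplies $T(H)$ by $1+aR_H(e)$, by Kirchhoff's formula.

\subsection{Spectral sparsification}

For a reweighted subgraph $H$ of $G$, define
\[
\err(H)=\bigl\|L_G^{+/2}(L_H-L_G)L_G^{+/2}\bigr\|.
\]
This is a convex function of the edge weights of $H$. We have $\err(H)\le\eps$ exactly when $(1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G$, in which case $H$ is a \emph{$(1+\eps)$-spectral sparsifier} of $G$. We use the theorem of Spielman and Srivastava in the form given by the usual matrix Chernoff argument (see Appendix~\ref{app:ss}).

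\begin{lem}[\cite{SS,Tro}]\label{lem:ss}
Let $c>0$, $0<\eps\le1$ and $q_e=\min\{1,c\,w_eR_G(e)\}$. Let $H^*$ contain each edge $e$ independently with probability $q_e$, with weight $w_e/q_e$. Then $\E\, e^{c\eps\err(H^*)/2}\le 2n\,e^{c\eps^2/4}$.
\end{lem}

\subsection{Models of computation}

The edges are partitioned arbitrarily among $s$ sites. In the message passing model, the coordinator has no input, sites send messages only in reply to the coordinator, and the coordinator produces the output. In the blackboard model, the contents of the board determine who speaks next and what the output is. Messages are self-delimiting. The cost of a protocol is the maximum total number of bits sent.

\subsection{Information complexity}

For a deterministic message passing protocol, let $\Pi_i$ be the string exchanged between the coordinator and site $i$. The inputs that produce a given value of $\Pi_i$ and a given output form a \emph{rectangle}: the product of a set of inputs for site $i$ and a set of inputs for the other sites.

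We write $\Ent$ for entropy and $I$ for mutual information, both in nats, and $\TV$ for total variation distance. A random binary string $\Pi$ satisfies $\Ent(\Pi)\le2\E|\Pi|+1$. If $B_1,\dots,B_m$ are independent fair bits, then superadditivity of information and Pinsker's inequality give
\begin{equation}\label{eq:info}
\Ent(\Pi)\ge\sum_jI(B_j;\Pi),\qquad I(B_j;\Pi)\ge\tfrac12\TV\bigl(\Pi|_{B_j=0},\,\Pi|_{B_j=1}\bigr)^2 .
\end{equation}

\section{Distributed graph clustering}

For a graph without isolated vertices, let $\rho(k)$ be the minimum of $\max_i\phi(S_i)$ over all partitions $S_1,\dots,S_k$ of $V$. The parts of an optimal partition are the \emph{clusters}. Assume $\lambda_{k+1}>0$ and put $\Upsilon=\lambda_{k+1}/\rho(k)\in(0,\infty]$.

\emph{Spectral clustering} takes orthonormal eigenvectors $f_1,\dots,f_k$ for $\lambda_1,\dots,\lambda_k$, and maps each vertex $v$ to the point $d_v^{-1/2}(f_1(v),\dots,f_k(v))$ with weight $d_v$. It returns a $\kappa$-approximate $k$-means partition of these points, where $\kappa$ is a constant. The following lemma (see Appendix~\ref{app:sc}) reduces clustering to sparsification.

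\begin{lem}[cf.~\cite{PSZ,Miz}]\label{lem:sc}
Suppose that $G$ has clusters $S_1,\dots,S_k$ and $\Upsilon\ge16(1+\sqrt\kappa)^2k$, and that $\err(H)\le1/3$. Then spectral clustering on $H$ returns a partition that, after renumbering, satisfies $\mu(A_i\triangle S_i)=O(k/\Upsilon)\cdot\mu(S_i)$ for every $i$.
\end{lem}

This implies the guarantee used in~\cite{CSWZ}, which has $k^3$ in place of $k$ in both the hypothesis and the conclusion.

\subsection{The blackboard model}

Fix $0<\eps\le1$ and $0<\delta<1$, and let $c=4\eps^{-2}\ln(2n/\delta)$. The blackboard holds a weighted graph $H$, initially empty. The sites take one turn each. On its turn, a site does the following for each of its edges $e$ in order.
\begin{enumerate}
\item Let $p_e$ be $\min\{1,\,2c\,w_eR_H(e)\}$ rounded up to a power of two, where $H$ is the current graph.
\item Draw $U_e$ uniformly from $[0,1]$. If $U_e\le p_e$, add $e$ to $H$ with the integer weight $w_e/p_e$.
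\end{enumerate}

\begin{thm}\label{thm:bb}
With probability at least $1-\delta$, this protocol writes a $(1+\eps)$-spectral sparsifier of $G$ using $O(cn\log^2(nW)+s)$ bits. When $W$ and $1/\delta$ are polynomial in $n$, the cost is $O(\eps^{-2}n\log^3n+s)$ bits.
\end{thm}

\begin{proof}
Let $q_e$ be as in Lemma~\ref{lem:ss}. We build two more graphs from the same numbers $U_e$. The graph $H^*$ gives weight $w_e/q_e$ to each edge with $U_e\le q_e$, so it is the independent sample of the lemma. The graph $H'$ is the result of an auxiliary run of the protocol, which computes $p_e$ from its own current graph but samples and reweights with $p'_e=\max\{p_e,q_e\}$.

\emph{The auxiliary run is accurate.} Condition on the set $K$ of edges that it keeps. Replaying the run shows that $K$ determines every $p'_e$, and that the event on which we condition is exactly
\[
U_e\le p'_e\ \text{ for } e\in K,\qquad U_e>p'_e\ \text{ for } e\notin K.
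\]
Thus an edge outside $K$ is absent from $H^*$. An edge $e\in K$ is present with conditional probability $q_e/p'_e$, so its expected weight in $H^*$ is $w_e/p'_e$. In other words,
\[
L_{H'}=\E\,[\,L_{H^*}\mid K\,].
\]
By the inequalities of Markov and Jensen, and Lemma~\ref{lem:ss},
\[
\Pr[\err(H')>\eps]\le e^{-c\eps^2/2}\,\E\,e^{c\eps\err(H')/2}\le e^{-c\eps^2/2}\,\E\,e^{c\eps\err(H^*)/2}\le 2n\,e^{-c\eps^2/4}=\delta .
\]
Assume from now on that $\err(H')\le\eps$.

\emph{The two runs coincide.} Edges are only added, so every intermediate graph $F$ of the auxiliary run satisfies $L_F\preceq L_{H'}\preceq2L_G$. Hence $2R_F(e)\ge R_G(e)$, and $p'_e=p_e$ at every step. The auxiliary run therefore follows the protocol throughout, and $H=H'$.

\emph{Few edges are written.} The final graph has total weight $\frac12\tr L_H\le2W$, so $T(H)$ grows from $1$ to at most $(2W)^n$. Fewer than $n$ written edges join two components, and these do not decrease $T(H)$. Every other written edge multiplies $T(H)$ by
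\[
1+\frac{w_eR_H(e)}{p_e}\ge1+\frac1{4c}.
\]
So $O(cn\log(2W))$ edges are written. Each takes $O(\log(nW))$ bits, and each site spends one more bit to end its turn.
\end{proof}

Aborting when this budget would be exceeded makes the bound hold in the worst case. Taking $\eps=1/3$ and applying Lemma~\ref{lem:sc}, we obtain a clustering protocol with cost $\tilde O(n+s)$. Theorem~\ref{thm:lb} below includes the matching lower bound.

\subsection{The message passing model}

\begin{thm}\label{thm:mp}
Let $W=\mathrm{poly}(n)$ and let $G$ be as in Lemma~\ref{lem:sc}. With $\tilde O(ns)$ bits of message passing, the coordinator can find with high probability a partition satisfying $\mu(A_i\triangle S_i)=O(k/\Upsilon)\cdot\mu(S_i)$ for every $i$.
\end{thm}

\begin{proof}
Simulate the protocol of Theorem~\ref{thm:bb} with $\eps=1/3$. The coordinator stores $H$ and sends it to each site before that site's turn. Then apply Lemma~\ref{lem:sc}.
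\end{proof}

We turn to the lower bound. A protocol \emph{finds an $\alpha$-fraction of a cluster} if it outputs a subset of some cluster $S$ with at least $\alpha|S|$ vertices.

\begin{thm}\label{thm:lb}
Fix $\alpha\in(0,1]$. Any protocol that finds an $\alpha$-fraction of a cluster with probability at least $2/3$ costs $\Omega(n\min\{n,s\})$ bits in the message passing model, and $\Omega(n+s)$ bits in either model. This holds even for simple unweighted graphs with exactly two components, each of constant expansion. The constants depend only on $\alpha$.
\end{thm}

For these graphs $\rho(2)=0$ and $\Upsilon=\infty$, and the clusters are the components. The first bound is $\Omega(ns)$ when $s\le n$. This is the range covered by the instance of~\cite{CSWZ}, which has a vertex for each site. Some such restriction is needed, since a simple unweighted graph can be sent whole in $O(n^2\log n+s)$ bits.

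\paragraph{The hard distribution.}
Let $n$ be large and $s\ge4$. Put
\[
\ell=\lfloor\alpha n/20\rfloor,\qquad h=\min\{\lfloor s/2\rfloor,\ell\},\qquad m=n-2h-2\ell\ge4n/5,\qquad\beta=\alpha/50 .
\]
Form two teams, $+$ and $-$, of $h$ sites each. Any other site holds nothing. The graph has a vertex $r_i$ for each team member $i$, together with $\ell$ \emph{anchors} for each team and $m$ \emph{items}. Site $i$ holds the edges from $r_i$ to all anchors of its team.

Each item $j$ independently draws a fair sign $\sigma_j$ and a set $Z_j$ of sites. With probability $\beta$, the set $Z_j$ is a uniformly random nonempty subset of team $\sigma_j$. Otherwise it consists of one uniformly random member of that team. Let $\nu$ be the law of $Z_j$. Site $i$ holds the edge $\{r_i,j\}$ exactly when $i\in Z_j$.

The graph has one component for each team, and both are expanders. Indeed, let $x$ be a vector on one component, which has Laplacian $L$. Let $\bar x$ be the mean of $x$ over the vertices $r_i$ of this component, and let $M=\sum_i(x_{r_i}-\bar x)^2$. Each anchor contributes at least $M$ to $x^\top Lx$, so $M\le x^\top Lx/\ell$. Every edge contains exactly one $r_i$, whose degree is at most $n$. Hence
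\[
\sum_vd_v(x_v-\bar x)^2\le\sum_{\{r_i,v\}\in E}\bigl[2(x_v-x_{r_i})^2+3(x_{r_i}-\bar x)^2\bigr]\le(2+3n/\ell)\,x^\top Lx ,
\]
and the component has $\lambda_2=\Omega(\alpha)$.

The next lemma says that a cheap protocol does not notice one extra edge. Consider a deterministic protocol whose output is a vector $g\in[-1,1]^m$. Let $g_j[Z]$ be the expectation of $g_j$ when $Z_j$ is set to $Z$ and the other items are drawn from $\nu$. We allow $Z$ to meet both teams: the protocol still runs on such inputs, although nothing is required of its answer.

\begin{lem}\label{lem:edge}
For a team member $i$ and an item $j$, let $\eta_{ij}=\bigl|\E\,g_j[\{i'\}]-\E\,g_j[\{i,i'\}]\bigr|$, where $i'$ is a uniformly random member of the other team. If the protocol costs $C$ bits, then $\sum_{i,j}\eta_{ij}^2=O((C+h)/\beta)$.
\end{lem}

\begin{proof}
Fix $i$. For $x,y\in\{0,1\}$, let $\nu_{xy}$ be the law of the following set. It contains $i$ exactly when $x=1$. The rest of it is a uniformly random nonempty set of teammates of $i$ if $y=0$, and is $\{i'\}$ if $y=1$. With $\gamma=\beta/12$, we have pointwise
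\[
\nu\ge\gamma\,(\nu_{00}+\nu_{10})+\gamma\,(\nu_{00}+\nu_{01}),
\]
because the three laws have disjoint supports, $1/(2^{h-1}-1)\le3/(2^h-1)$, and $\gamma\le(1-\beta)/2$.

We can therefore generate each $Z_j$ from a label $\Lambda_j$ and an independent fair bit $B_j$. With probability $2\gamma$, set $\Lambda_j=1$ and draw $Z_j\sim\nu_{B_j0}$. With probability $2\gamma$, set $\Lambda_j=2$ and draw $Z_j\sim\nu_{0B_j}$. Otherwise draw $Z_j$ from the remaining mass, and let $\Lambda_j$ be the set $Z_j$ itself. Given the labels, the input of site $i$ is independent of the inputs of the other sites.

Fix $j$ and the labels of all other items. Let $P_{xy}$ be the law of $\Pi_i$ when $Z_j\sim\nu_{xy}$, and put $\Delta_j=\TV(P_{00},P_{10})+\TV(P_{00},P_{01})$. By independence and the rectangle property, when $Z_j\sim\nu_{xy}$ we can write
\[
\Pr[\Pi_i=\pi,\ g_j=o]=a_x(\pi)\,b_y(\pi,o)
\]
with nonnegative factors. Let $b_y(\pi)=\sum_ob_y(\pi,o)$. The total variation distance between the laws of $(\Pi_i,g_j)$ under $\nu_{01}$ and under $\nu_{11}$ is
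\[
\sum_\pi(a_0-a_1)_+\,b_1\ \le\ \sum_\pi(a_0-a_1)_+\,b_0+\sum_\pi a_0\,(b_1-b_0)_+\ =\ \Delta_j .
\]
Averaging over the other labels gives $\eta_{ij}\le2\E\Delta_j$.

Now apply \eqref{eq:info} conditionally on all the labels, keeping only the terms with $\Lambda_j\in\{1,2\}$:
\[
\Ent(\Pi_i)\ge\gamma\sum_j\E\bigl[\TV(P_{00},P_{10})^2+\TV(P_{00},P_{01})^2\bigr]\ge\frac\gamma2\sum_j\E\Delta_j^2\ge\frac\gamma8\sum_j\eta_{ij}^2 .
\]
The lemma follows by summing over $i$, since $\sum_i\Ent(\Pi_i)\le2C+2h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let the protocol cost $C$ bits, and suppose first that $s\ge4$. Fix its coins so that it succeeds with probability at least $2/3$ on the hard distribution. With probability $1-o(1)$ each cluster has at least $n/3$ items, and it always has at most $\alpha n/10$ other vertices. So with probability at least $0.6$, the output contains at least $t=\lceil\alpha n/5\rceil$ items, all of the same sign.

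Extend the protocol as follows. The coordinator selects $t$ items from the output, or any $t$ items if there are too few. It learns the sign of the first one by asking each member of team $+$ whether it holds an edge at that item, which costs $O(h\log n)$ bits. It sets $g_j$ to this sign for the selected items and to $0$ for the others. Then
\[
\sum_j\E[\sigma_jg_j]\ge0.6t-0.4t\ge\alpha m/25 .
\]
On the other hand, let $i^+$ and $i^-$ be independent uniformly random members of the two teams. Comparing both expectations below with $\E\,g_j[\{i^+,i^-\}]$ gives
\[
\E[\sigma_jg_j]\le\beta+\tfrac12\bigl|\E\,g_j[\{i^+\}]-\E\,g_j[\{i^-\}]\bigr|\le\beta+\frac1{2h}\sum_i\eta_{ij}.
\]
Thus the $2hm$ numbers $\eta_{ij}$ have average at least $\alpha/50$. By Lemma~\ref{lem:edge}, $C+O(h\log n)=\Omega(hm)$, so $C=\Omega(n\min\{n,s\})$.

It remains to prove the bound $\Omega(n+s)$ in either model, which also covers $s\le3$. Draw the graph with $h=2$, give all of its edges to one uniformly random site, and fix the coins as before. A fixed set contains at least $t$ items, all of the same sign, with probability at most $2^{1-t}$. There are $2^{O(C)}$ possible outputs, so $C=\Omega(n)$. If $C<s/2$, then fewer than half of the sites take part in the run on the empty input. When the chosen site is not among them, the run and its output are the same as on the empty input. This would give $0.6\le1/2+2^{1-t}$, a contradiction.
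\end{proof}

If different sites may hold parallel edges, the same proof gives $\Omega(ns)$ for every $s$. Take $h=\lfloor s/2\rfloor$, omit the anchors, and merge the vertices $r_i$ of each team, so that each cluster is a weighted star.

\appendix
\section{Proof of Lemma~\ref{lem:ss}}\label{app:ss}

This is the standard trace exponential argument~\cite{Oli,Tro}. It needs only the following rank-one case of Lieb's concavity theorem, which we prove. If $A$ is symmetric, $u$ is a unit vector, and $X$ is a bounded random variable with $\E e^X\le1$, then
\begin{equation}\label{eq:rankone}
\E\tr e^{A+Xuu^\top}\le\tr e^A .
\end{equation}
Put $B=A+xuu^\top$ and $f(x)=\tr e^B$, so that $f'(x)=u^\top e^Bu>0$. For $z\in[0,1]$, Jensen's inequality gives $u^\top e^{zB}u\le(u^\top e^Bu)^z$. Hence, by Duhamel's formula,
\[
f''(x)=\int_0^1(u^\top e^{zB}u)(u^\top e^{(1-z)B}u)\,dz\le f'(x).
\]
So $y\mapsto f(\ln y)$ is increasing and concave, and $\E f(X)\le f(\ln\E e^X)\le f(0)$. This proves \eqref{eq:rankone}.

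Let $\tau_e=w_eR_G(e)$, and let $u_e$ be the unit vector along $L_G^{+/2}b_e$. Then $\sum_e\tau_eu_eu_e^\top\preceq I$ and $\err(H^*)=\|\sum_eY_eu_eu_e^\top\|$, where $Y_e=\tau_e(\mathbf 1[e\in H^*]/q_e-1)$. The $Y_e$ are independent and have mean zero. They satisfy $|Y_e|\le1/c$ and $\E Y_e^2\le\tau_e/c$, since either $q_e=c\tau_e$ or $Y_e=0$.

Let $\theta=\pm c\eps/2$. Since $e^y\le1+y+y^2$ for $|y|\le1$, the variables $X_e=\theta Y_e-\theta^2\tau_e/c$ satisfy $\E e^{X_e}\le1$. Applying \eqref{eq:rankone} once for each edge gives $\E\tr\exp(\sum_eX_eu_eu_e^\top)\le n$. Therefore
\[
\E\exp\lambda_{\max}\Bigl(\theta\sum_eY_eu_eu_e^\top\Bigr)\le n\,e^{\theta^2/c}=n\,e^{c\eps^2/4}.
\]
Adding the bounds for the two signs of $\theta$ proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:sc}}\label{app:sc}

We use the familiar description of $k$-means by projections; see, e.g., Meil\u a~\cite{Mei}. Degrees, cut weights and Laplacian quadratic forms in $H$ are within factors $1\pm1/3$ of those in $G$. Hence $\phi_H(S_i)\le2\phi_G(S_i)$ and, by the Courant--Fischer theorem, $\lambda_{k+1}(\calL_H)\ge\lambda_{k+1}(\calL_G)/2$. Ratios of volumes change by a factor of at most $2$. We may therefore work in $H$, where $\phi(S_i)\le4\lambda_{k+1}/\Upsilon$.

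Let $P$ be the orthogonal projection onto the span of $f_1,\dots,f_k$. For a partition $A$ into $k$ nonempty parts, let $Q_A$ project onto the span of the vectors $D^{1/2}\mathbf 1_{A_j}$. The $k$-means cost of $A$ is
\[
\sum_{l\le k}\|(I-Q_A)f_l\|^2=k-\tr(PQ_A)=\tfrac12\|P-Q_A\|_F^2 .
\]
The unit vector $y_i$ along $D^{1/2}\mathbf 1_{S_i}$ satisfies $\|(I-P)y_i\|^2\le y_i^\top\calL y_i/\lambda_{k+1}=\phi(S_i)/\lambda_{k+1}\le4/\Upsilon$. Summing over $i$, the partition $S$ has cost at most $4k/\Upsilon$. So the output $A$ has cost at most $4\kappa k/\Upsilon$.

Put $a_{ij}=\mu(S_i\cap A_j)/\mu(S_i)$ and $b_{ij}=\mu(S_i\cap A_j)/\mu(A_j)$. The rows of $a$ and the columns of $b$ sum to $1$. By the triangle inequality,
\[
\sum_{i,j}a_{ij}(1-b_{ij})=k-\tr(Q_SQ_A)=\tfrac12\|Q_S-Q_A\|_F^2\le\eta:=4(1+\sqrt\kappa)^2k/\Upsilon\le\tfrac14 .
\]
Thus every row of $b$ has an entry of at least $1-\eta$. No column has two such entries, so after renumbering $b_{ii}\ge1-\eta$ for all $i$, and $b_{ij}\le\eta$ for $i\ne j$. The displayed bound now gives
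\[
\frac{\mu(S_i\setminus A_i)}{\mu(S_i)}=\sum_{j\ne i}a_{ij}\le\frac{\eta}{1-\eta},\qquad\text{while}\qquad\frac{\mu(A_i\setminus S_i)}{\mu(S_i)}\le\frac{1-b_{ii}}{b_{ii}}\le\frac{\eta}{1-\eta}.
\]
Adding these two inequalities proves the lemma. \qed

\begin{thebibliography}{99}\small
\bibitem{BJKS} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.} 68, 2004.
\bibitem{BEOPV} M.~Braverman, F.~Ellen, R.~Oshman, T.~Pitassi and V.~Vaikuntanathan. Tight bounds for set disjointness in the message passing model. FOCS 2013. arXiv:1305.4696.
\bibitem{CM} A.~Chattopadhyay and S.~Mukhopadhyay. Tribes is hard in the message passing model. STACS 2015. arXiv:1602.06079.
\bibitem{CSWZ} J.~Chen, H.~Sun, D.~P. Woodruff and Q.~Zhang. Communication-optimal distributed clustering. NIPS 2016. Full version: arXiv:1702.00196.
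\bibitem{CMP} M.~B. Cohen, C.~Musco and J.~Pachocki. Online row sampling. APPROX 2016. arXiv:1604.05448.
\bibitem{GKPZZ} G.~Goranci, R.~Kyng, M.~Probst Gutenberg, Y.~Zhao and G.~Z\"ocklein. An online sparsification algorithm from the book. arXiv:2607.23098, 2026.
\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{KL} J.~A. Kelner and A.~Levin. Spectral sparsification in the semi-streaming setting. \emph{Theory Comput. Syst.} 53, 2013.
\bibitem{KPPS} R.~Kyng, J.~Pachocki, R.~Peng and S.~Sachdeva. A framework for analyzing resparsification algorithms. SODA 2017. arXiv:1611.06940.
\bibitem{LMP} M.~Li, G.~L. Miller and R.~Peng. Iterative row sampling. FOCS 2013.
\bibitem{Mei} M.~Meil\u a. The uniqueness of a good optimum for $K$-means. ICML 2006.
\bibitem{Miz} T.~Mizutani. Improved analysis of spectral algorithm for clustering. arXiv:1912.02997, 2019.
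\bibitem{Oli} R.~I. Oliveira. Sums of random Hermitian matrices and an inequality by Rudelson. \emph{Electron. Commun. Probab.} 15, 2010.
\bibitem{PSZ} R.~Peng, H.~Sun and L.~Zanetti. Partitioning well-clustered graphs: spectral clustering works! COLT 2015. arXiv:1411.2021.
\bibitem{PVZ} J.~M. Phillips, E.~Verbin and Q.~Zhang. Lower bounds for number-in-hand multiparty communication complexity, made easy. SODA 2012. arXiv:1107.2559.
\bibitem{SS} D.~A. Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.} 40, 2011.
\bibitem{Tro} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
\bibitem{WZ} D.~P. Woodruff and Q.~Zhang. When distributed computation is communication expensive. arXiv:1304.4636, 2013.
\bibitem{ZZLHB} C.~J. Zhu, T.~Zhu, K.-Y. Lam, S.~Han and J.~Bi. Communication-optimal distributed dynamic graph clustering. AAAI 2019. arXiv:1811.06072.
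\end{thebibliography}

\end{document}
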